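\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{notation}[thrm]{Notation}

\newcommand{\Hnn}{\mathbb{H}^{n+1}}
\newcommand{\Sph}{S^{4n+3}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvh}{\operatorname{div}_h}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ivanov, Minchev and Vassilev
describing the quaternionic contact structures of constant qc-scalar
curvature in the standard conformal class of the sphere. It covers all
dimensions and requires no assumption on the vertical space or on the
conformal factor. A divergence formula of Jerison--Lee type is derived
for a single symmetric tensor, and its sign is obtained from Bessel's
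inequality. The conformal factor is then read off from a constant vector
in the ambient quaternionic space.
\end{abstract}

\title[The quaternionic contact Yamabe problem on the sphere]
{A short solution of the quaternionic contact Yamabe problem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the Riemannian and in the CR Yamabe problem, the solutions on the
sphere are the constant multiples of the images of the standard structure
under conformal automorphisms. This was shown by Obata \cite{Ob} and by
Jerison and Lee \cite{JL}, respectively. Both proofs find a vector field
whose divergence is a sum of squares. The present paper concerns the same
question in quaternionic contact (qc) geometry.

A qc structure on a manifold of dimension $4n+3$, introduced by Biquard
\cite{Biq}, is a distribution $H$ given locally as the kernel of a form
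$\eta=(\eta_1,\eta_2,\eta_3)$ such that $d\eta_s(X,Y)=2g(I_sX,Y)$ on $H$,
for a metric $g$ and a compatible quaternionic triple $I_1,I_2,I_3$. The
form $\eta$ determines the Biquard connection (see \cite{D} for dimension
seven), and with it the qc-scalar curvature $Scal$. These do not change
when $\eta$ is rotated by a smooth $SO(3)$-valued function $\Psi$. A
diffeomorphism $\phi$ is a \emph{conformal qc automorphism} if
$\phi^*\eta$ is a positive function times such a rotation of $\eta$.

The unit sphere $\Sph\subset\Hnn$, $n\ge1$, carries the standard
3-Sasakian form $\tilde\eta=dx\cdot\bar x$, with values in
$\operatorname{Im}\mathbb H$ and qc-scalar curvature $16n(n+2)$. If $h$ is
a smooth positive function, then by Biquard's transformation law
\cite{Biq} the qc-scalar curvature of $\eta=\frac1{2h}\tilde\eta$ is
\begin{equation}\label{e:scal}
Scal_\eta\ =\ 32n(n+2)\,h-8(n+2)^2h^{-1}|\nabla h|^2+8(n+2)\triangle h ,
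\end{equation}
where $\nabla h$ and $\triangle h$ are the horizontal gradient and the
sub-Laplacian of $\tilde\eta$. Hence $Scal_\eta$ is equal to the constant
$32n(n+2)c$ exactly when $h$ solves the qc Yamabe equation
\begin{equation}\label{e:Yamabe}
\triangle h\ =\ 4n(c-h)+(n+2)h^{-1}|\nabla h|^2 .
\end{equation}
We determine its solutions by a direct computation.

\begin{thrm}\label{t:factor}
Let $h$ be a smooth positive solution of \eqref{e:Yamabe} on $\Sph$,
$n\geq1$, for some real constant $c$. Then
\[
h(x)\ =\ c_0\,|1+x\cdot\bar\zeta|^2
\]
for a constant $c_0>0$ and a vector $\zeta\in\Hnn$ with $|\zeta|<1$.
\end{thrm}

These functions are the conformal factors of explicit M\"obius
transformations, which gives the main result.

\begin{thrm}\label{t:Yamabe}
Suppose that $\eta=\frac1{2h}\tilde\eta$ has constant qc-scalar curvature
on $\Sph$, $n\ge1$. Then $\eta$ is a constant multiple of the image of
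$\tilde\eta$ under a conformal qc automorphism $\phi$. Precisely,
$\eta=C\,\Psi\cdot\phi^*\tilde\eta$ for a constant $C>0$ and a smooth map
$\Psi:\Sph\to SO(3)$.
\end{thrm}

Theorem~\ref{t:Yamabe} is due to Ivanov, Minchev and Vassilev, and only
its proof is new here. They obtained it in \cite[Theorem 1.2]{IMV} under
an additional hypothesis: either the vertical space of $\eta$ is
integrable, or $n>1$ and the conformal factor is the real part of an
anti-CRF function. Neither hypothesis is needed below, so all cases of
that theorem are covered. The argument in \cite{IMV} analyzes the Bianchi
identities of the Biquard connection to show that $\eta$ is qc-Einstein.
It then passes to the quaternionic Heisenberg group and solves an
overdetermined system there.

The same authors removed the hypothesis in \cite{IMV1} for $n=1$ and in
\cite{IMV2} for all $n$. The divergence formula of \cite{IMV2} involves
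the two components $T^0$ and $U$ of the torsion, two auxiliary
$(0,3)$-tensors and a positive definite $7\times7$ matrix. Recently Li and
Shi \cite{LS} derived an identity on the quaternionic Heisenberg group,
again by treating the two components separately. They used it to classify
entire solutions with no condition at infinity, a question that we do not
consider.

Our strategy is that of \cite{Ob} and \cite{JL}, and the function $f$ in
\eqref{e:defs} is modelled on those in \cite{JL} and \cite{IMV2}. The
formula closest to ours is that of Lin \cite{Lin} on the
fifteen-dimensional octonionic Heisenberg group, where the analogue of $U$
vanishes identically. Up to normalization, Lin combines the same three
divergences as we do in Theorem~\ref{t:div} and arrives at a right-hand
side of the same form. Its sign is established there with the help of a
$(0,3)$-tensor.

The proof below is short for three reasons. First, the torsion is never
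split into its components. The three-term identity holds for one symmetric
tensor $B$, for every $n$ and on the sphere itself, so neither the Cayley
transform nor decay estimates enter. Second, the sign of the right-hand
side is Bessel's inequality for four orthogonal vectors. Third, the
equality case is integrated by writing down an $\Hnn$-valued function with
zero derivative. This replaces the classification of qc-Einstein conformal
factors in \cite{IMV} and the eigenvalue rigidity theorems used in
\cite{IMV2}. From qc geometry we use only the definitions and formula
\eqref{e:scal}.

\textbf{Organization of the paper}: Section 2 describes the Biquard
connection of the sphere and proves the necessary commutation formulas. In
Section 3 we attach the tensor $B$ to a solution of \eqref{e:Yamabe} and
compute its divergence. Section 4 contains the divergence formula and the
proofs of the two theorems.

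\begin{notation}
\begin{enumerate}[a)]
\item The index $\alpha$ runs over $0,1,2,3$ and the index $s$ over
$1,2,3$. We put $I_0=1$, $I_1=i$, $I_2=j$, $I_3=k$ and $Q=4n+6$.
\item A quaternion $\mu$ is identified with left multiplication by $\mu$.
On a quaternionic subspace of real dimension $4n$ this operator has
transpose $\bar\mu$ and trace $4n\operatorname{Re}\mu$. We have
\begin{equation}\label{e:quat}
\sum_\alpha I_\alpha\,\mu\, I_\alpha=-2\bar\mu .
\end{equation}
\item The Euclidean product on $\Hnn$ is $\ip\cdot\cdot$, and
$X\cdot\bar Y=\sum_l X^l\overline{Y^l}=\sum_\alpha\ip X{I_\alpha Y}I_\alpha$.
Thus $(\mu X)\cdot\bar Y=\mu\,(X\cdot\bar Y)$ and
$X\cdot\bar Y+Y\cdot\bar X=2\ip XY$.
\end{enumerate}
\end{notation}

\section{The standard qc structure and its Biquard connection}

The horizontal space $H_x$ of $\tilde\eta$ at $x\in\Sph$ is the orthogonal
complement of $\mathbb Hx$ in $\Hnn$. The components of $\tilde\eta$ are
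$\tilde\eta_s=\ip{dx}{I_sx}$, so $d\tilde\eta_s(X,Y)=2\ip{I_sX}Y$. The
horizontal metric is therefore the Euclidean one, and the Reeb vector
fields are $\xi_s=I_sx$. From now on $X,Y,Z$ are horizontal and
$e_1,\dots,e_{4n}$ is an orthonormal basis of $H$.

Let $D$ be the flat derivative of $\Hnn$ and let $\nabla$ be the connection
on $H$ obtained from $D$ by orthogonal projection. It preserves the metric
and commutes with each $I_s$. Differentiating $Y\cdot\bar x=0$ we find
\begin{gather}
D_XY=\nabla_XY-(Y\cdot\bar X)\,x,\label{e:Gauss}\\
[X,Y]=\nabla_XY-\nabla_YX-2\sum_s\ip{I_sX}Y\,\xi_s .\label{e:bracket}
\end{gather}
In horizontal directions $\nabla$ agrees with the Biquard connection, by
the Koszul formula, since both are metric and satisfy
$\nabla_XY-\nabla_YX=[X,Y]_H$. By \eqref{e:bracket}, a function whose
horizontal derivatives vanish is constant.

For a horizontal vector field $Y$ and a field $A$ of endomorphisms of $H$,
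the horizontal divergences are
\[
\nabla^*Y=\sum_a\ip{\nabla_{e_a}Y}{e_a},\qquad
\nabla^*A=\sum_a(\nabla_{e_a}A)e_a ,
\]
and $\triangle h=\nabla^*\nabla h$. Since
$\ip{D_{\xi_s}Y}{\xi_s}=-\ip Y{D_{\xi_s}\xi_s}=\ip Yx=0$, the function
$\nabla^*Y$ is the Riemannian divergence of $Y$. Hence
\begin{equation}\label{e:Stokes}
\int_{\Sph}\nabla^*Y=0 .
\end{equation}

\begin{lemma}\label{l:comm}
Let $h$ be a smooth function on $\Sph$. Put $h_s=\xi_sh$, and let
$MX=\nabla_X\nabla h$ be the horizontal Hessian. Then
\begin{gather}
M-M^t=-2\sum_sh_sI_s,\label{e:skew}\\
\xi_s\triangle h=\triangle h_s,\qquad
\xi_s|\nabla h|^2=2\ip{\nabla h}{\nabla h_s},\label{e:Reeb}\\
\nabla^*M^t=\nabla\triangle h+(4n+8)\nabla h-2\sum_sI_s\nabla h_s .
\label{e:Ricci}
\end{gather}
\end{lemma}

\begin{proof}
Applying \eqref{e:bracket} to $h$ gives \eqref{e:skew}. The flow
$x\mapsto e^{tI_s}x$ of $\xi_s$ consists of isometries preserving $H$, so
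it commutes with $\triangle$ and with the horizontal gradient. This gives
\eqref{e:Reeb} and $[\xi_s,\nabla h]=\nabla h_s$. As $D_X\xi_s=I_sX$, the
last identity reads $\nabla_{\xi_s}\nabla h=\nabla h_s+I_s\nabla h$.

By \eqref{e:Gauss}, the horizontal part of $D_XD_YZ$ is
$\nabla_X\nabla_YZ-(Z\cdot\bar Y)X$. Since $D$ is flat,
\[
\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z
=(Z\cdot\bar Y)X-(Z\cdot\bar X)Y .
\]
Taking $Z=\nabla h$ and using \eqref{e:bracket}, we obtain
\[
(\nabla_XM)Y-(\nabla_YM)X=(\nabla h\cdot\bar Y)X-(\nabla h\cdot\bar X)Y
-2\sum_s\ip{I_sX}Y(\nabla h_s+I_s\nabla h).
\]
Now take the trace in $X$. The left-hand side gives
$\ip{\nabla^*M^t-\nabla\triangle h}Y$. The three terms on the right give
$4n\ip{\nabla h}Y$, then $2\ip{\nabla h}Y$ by \eqref{e:quat}, and
$\ip{6\nabla h-2\sum_sI_s\nabla h_s}Y$. This proves \eqref{e:Ricci}.
\end{proof}

\section{Conformal transformations of constant qc-scalar curvature}

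For the rest of the paper $h$ is a smooth positive solution of
\eqref{e:Yamabe}. At a minimum point of $h$ the equation gives $c\ge h$, so
$c>0$. We define a horizontal vector field $v$, a positive function $f$ and
a quaternion-valued function $F=\sum_\alpha F_\alpha I_\alpha$ by
\begin{equation}\label{e:defs}
v=\frac{\nabla h}{2h},\qquad f=c+h+\frac{|\nabla h|^2}{4h},\qquad
F=f+\sum_sh_sI_s .
\end{equation}
In these terms \eqref{e:Yamabe} can be written in two ways,
\begin{equation}\label{e:Yamabe2}
\triangle h\ =\ 4n(f-2h)+8h|v|^2\ =\ (4n+8)f-(8n+8)h-8c .
\end{equation}
The endomorphism
\[
KX=(X\cdot\bar v)\,\nabla h=2h\sum_\alpha\ip X{I_\alpha v}\,I_\alpha v
\]
of $H$ is symmetric and commutes with all quaternions. It satisfies
$Kv=|v|^2\nabla h$ and $\tr K=8h|v|^2$. We define the endomorphism $B$ by
\begin{equation}\label{e:B}
M\ =\ B+\bar F-2h+K .
\end{equation}
By \eqref{e:skew} and \eqref{e:Yamabe2}, $B$ is \emph{symmetric and
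trace-free}. In particular $\tr(\mu B)=0$ for every quaternion $\mu$. From
the definition of $v$ we have
\begin{equation}\label{e:dv}
\nabla_Xv=\frac1{2h}\,(B+\bar F-2h+K)X-2\ip vX\,v .
\end{equation}
Finally, we introduce the horizontal vector fields
\begin{equation}\label{e:bw}
y=Fv,\qquad b_\alpha=\bar I_\alpha BI_\alpha v,\qquad
w_\alpha=I_\alpha\nabla F_\alpha-y ,
\end{equation}
and put $b=b_1+b_2+b_3$ and $w=w_1+w_2+w_3$.

\begin{rmrk}
By the transformation formulas in \cite[Section 5]{IMV}, the bilinear form
of $B$ is $h(T^0+2U)$, where $T^0$ and $U$ are the torsion tensors of
$\eta$. This explains the definition of $B$, but it will not be used.
\end{rmrk}

\begin{lemma}\label{l:first}
With $\lambda=|F|^2/(2h)$, the following identities hold:
\begin{gather}
w_0=b_0,\qquad \xi_sf=h_s+\ip{w_s}{I_sv},\label{e:df}\\
XF=y\cdot\bar X+\sum_\alpha\ip{w_\alpha}{I_\alpha X}\,I_\alpha,\label{e:dF}\\
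\nabla_Xy=(\lambda-F)X+\frac1{2h}FBX
+\sum_\alpha\ip{w_\alpha}{I_\alpha X}\,I_\alpha v .\label{e:dy}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nabla f=\nabla h+M^tv-|v|^2\nabla h$, while \eqref{e:B} gives
$M^tv=b_0+y-\nabla h+|v|^2\nabla h$. Hence $\nabla f=y+b_0$, that is,
$w_0=b_0$. By \eqref{e:Reeb},
$\xi_sf=h_s+\ip v{\nabla h_s}-h_s|v|^2$, and
\[
\ip v{\nabla h_s}=\ip{I_sv}{y+w_s}=h_s|v|^2+\ip{w_s}{I_sv}.
\]
This proves \eqref{e:df}. Formula \eqref{e:dF} restates
$XF_\alpha=\ip{y+w_\alpha}{I_\alpha X}$. Lastly, insert \eqref{e:dF} and
\eqref{e:dv} in $\nabla_Xy=(XF)v+F\nabla_Xv$. The result is the right-hand
side of \eqref{e:dy} plus the term
$F\bigl(v\cdot\bar X+X\cdot\bar v-2\ip vX\bigr)v$, which is zero.
\end{proof}

\begin{prop}\label{p:divB}
The divergence of $B$ is $\ \nabla^*B=Q\,b_0+b-3w$.
\end{prop}

\begin{proof}
Differentiating $KX=\sum_\alpha\ip X{I_\alpha v}I_\alpha\nabla h$, we get
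\[
\nabla^*K=\sum_\alpha\nabla^*(I_\alpha v)\,I_\alpha\nabla h
+\sum_\alpha I_\alpha MI_\alpha v .
\]
By \eqref{e:dv}, $\nabla^*v=\frac{4n}{2h}(f-2h)+2|v|^2$ and
$\nabla^*(I_sv)=\frac{4n}{2h}h_s$. So the first sum is
$4n(y-\nabla h)+2|v|^2\nabla h$. By \eqref{e:B} and \eqref{e:quat}, the
second sum is $b_0-b-2(y-\nabla h)-2|v|^2\nabla h$. Thus
\[
\nabla^*K=(4n-2)(y-\nabla h)+b_0-b .
\]
Next, \eqref{e:Ricci} and the second form of \eqref{e:Yamabe2} give
\[
\nabla^*M^t=(4n+8)(y+b_0)-4n\nabla h-2(3y+w).
\]
Regarding $F-2h$ as an endomorphism of $H$, we also have
\[
\nabla^*(F-2h)=\sum_\alpha I_\alpha\nabla F_\alpha-2\nabla h
=4y+b_0+w-2\nabla h .
\]
Substitute these three formulas in the divergence of $B=M^t-(F-2h)-K$. The
terms in $y$ and $\nabla h$ cancel, and $(4n+6)b_0+b-3w$ remains.
\end{proof}

\section{The qc Yamabe problem on the sphere}

\subsection{The divergence formula}
We use the weighted divergence
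\[
\dvh Y\ =\ h^{Q/2}\,\nabla^*(h^{-Q/2}Y)\ =\ \nabla^*Y-Q\ip vY .
\]
The weight is chosen so that $n$ disappears from the next formulas. We
write $|B|^2=\tr B^2$.

\begin{lemma}\label{l:three}
For $s=1,2,3$ we have
\begin{align}
\dvh(Bv)&=\frac{|B|^2}{2h}+\ip{2b-3w-b_0}v,\label{e:d1}\\
\dvh(BI_sv)&=\ip{b-3w-2b_0}{I_sv},\label{e:d2}\\
\dvh(\bar I_sw_s)&=\ip{b_0+w}{I_sv}.\label{e:d3}
\end{align}
\end{lemma}

\begin{proof}
Since $B$ is symmetric,
$\dvh(BI_\alpha v)=\ip{\nabla^*B-Qb_0}{I_\alpha v}+\tr(BI_\alpha\nabla v)$.
Proposition~\ref{p:divB} and \eqref{e:dv} turn this into
\[
\dvh(BI_\alpha v)=\ip{b-3w-2b_0}{I_\alpha v}
+\frac1{2h}\tr\bigl(BI_\alpha(B+K)\bigr).
\]
For $\alpha=s$ the trace vanishes, because $I_s$ and $I_sK$ are
skew-symmetric while $B^2$ and $B$ are symmetric. For $\alpha=0$ we use
$\tr(BK)=2h\sum_\alpha\ip{BI_\alpha v}{I_\alpha v}=2h\ip{b_0+b}v$. This
proves \eqref{e:d1} and \eqref{e:d2}.

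For \eqref{e:d3}, write $\bar I_sw_s=\nabla h_s+I_sy$. Applying $\xi_s$ to
the second form of \eqref{e:Yamabe2} and using \eqref{e:Reeb} and
\eqref{e:df}, we find
\[
\triangle h_s=(4n+8)\ip{w_s}{I_sv}-4nh_s .
\]
Composing \eqref{e:dy} with $I_s$ and taking the trace, we find
\[
\nabla^*(I_sy)=4nh_s+\sum_\alpha\ip{w_\alpha}{I_\alpha I_sI_\alpha v}
=4nh_s+\ip{b_0+w-2w_s}{I_sv},
\]
since $I_\alpha I_sI_\alpha$ is $-I_s$ for $\alpha=s$ and $I_s$ otherwise.
The sum of the last two formulas is
$\nabla^*(\bar I_sw_s)=\ip{Qw_s+b_0+w}{I_sv}$, which is \eqref{e:d3}.
\end{proof}

\begin{thrm}\label{t:div}
Let $z=\sum_sh_sI_sv$ and $V=fBv+2Bz+3\sum_sh_s\bar I_sw_s$. Then
\begin{equation}\label{e:div}
\dvh V=\frac f{2h}|B|^2+|b_0|^2+\sum_s\bigl(3|w_s|^2-2\ip{w_s}{b_s}\bigr)
\ \ge\ \frac12|B|^2+\sum_s|w_s|^2 .
\end{equation}
\end{thrm}

\begin{proof}
We have $y=fv+z$, $\nabla f=y+b_0$, $\nabla h_s=\bar I_s(y+w_s)$ and
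$BI_sv=I_sb_s$. The product rule and Lemma~\ref{l:three} therefore give
\begin{align*}
\dvh(fBv)&=\ip{2b-3w}{fv}+\ip{b_0}z+\frac f{2h}|B|^2+|b_0|^2,\\
\dvh(Bz)&=-\ip b{fv}-\ip{2b_0+3w}z-\sum_s\ip{w_s}{b_s},\\
\dvh\Bigl(\sum_sh_s\bar I_sw_s\Bigr)&=\ip w{fv}+\ip{b_0+2w}z+\sum_s|w_s|^2 .
\end{align*}
Add these lines with the coefficients $1$, $2$, $3$. All the products with
$fv$ and with $z$ cancel, and we obtain the equality in \eqref{e:div}.

The four vectors $I_\alpha v$ are mutually orthogonal and have length
$|v|$. By Bessel's inequality,
\[
|v|^2|B|^2\ \ge\ \sum_\alpha|BI_\alpha v|^2\ \ge\ \sum_s|b_s|^2 .
\]
Since $c>0$, we have $\frac f{2h}\ge\frac12+\frac12|v|^2$. Consequently
\begin{align*}
\dvh V&\ge\frac12|B|^2
+\sum_s\Bigl(\frac12|b_s|^2-2\ip{w_s}{b_s}+3|w_s|^2\Bigr)\\
&=\frac12|B|^2+\sum_s\Bigl(\frac12|b_s-2w_s|^2+|w_s|^2\Bigr).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{t:factor}}
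\begin{proof}
By \eqref{e:Stokes}, the integral of $h^{-Q/2}\dvh V$ over the sphere is
zero. Hence \eqref{e:div} forces $B=0$ and $w_1=w_2=w_3=0$, and then also
$w_0=b_0=0$. Formulas \eqref{e:dF} and \eqref{e:dy} reduce to
\begin{equation}\label{e:system}
XF=y\cdot\bar X=F\,(v\cdot\bar X),\qquad \nabla_Xy=(\lambda-F)X .
\end{equation}
The first equation gives $X|F|^2=2|F|^2\ip vX=|F|^2h^{-1}Xh$. So
$\lambda=|F|^2/(2h)$ is constant, and it is positive because $f>0$.

Consider the $\Hnn$-valued function
\[
\zeta\ =\ \lambda^{-1}\bigl(y+(F-\lambda)x\bigr).
\]
By \eqref{e:Gauss} and \eqref{e:system},
\[
\lambda\,D_X\zeta=(\lambda-F)X-(y\cdot\bar X)x+(y\cdot\bar X)x+(F-\lambda)X=0 ,
\]
so $\zeta$ is a constant vector. Since $y\cdot\bar x=0$, we get
$F=\lambda(1+\zeta\cdot\bar x)$, and therefore
\[
h=\frac{|F|^2}{2\lambda}=\frac\lambda2\,|1+x\cdot\bar\zeta|^2 .
\]
Finally, $f=\operatorname{Re}F=\lambda(1+\ip\zeta x)$ is positive on the
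whole sphere, which means that $|\zeta|<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Yamabe}}
\begin{proof}
By \eqref{e:scal} and Theorem~\ref{t:factor},
$h=c_0|1+x\cdot\bar\zeta|^2$ with $|\zeta|<1$. Write
$x=(q,p)\in\mathbb H^n\times\mathbb H$. The group $Sp(n+1)$ preserves the
product $X\cdot\bar Y$, hence the form $\tilde\eta$, and it is transitive
on the sphere. We may thus assume that $\zeta=(0,\tau)$ with $0\le\tau<1$.
Then $h=c_0|m|^2$, where $m=1+\tau p$. Define
\[
\phi(x)=m^{-1}u,\qquad u=\bigl(\sqrt{1-\tau^2}\,q,\ p+\tau\bigr).
\]
On the sphere we have
\[
|u|^2=|m|^2,\qquad du\cdot\bar u-dm\,\bar m=(1-\tau^2)\,dx\cdot\bar x .
\]
By the first identity $\phi$ maps $\Sph$ to itself. It is a
diffeomorphism, with inverse obtained by replacing $\tau$ with $-\tau$.
Since $d\phi=m^{-1}(du-dm\,m^{-1}u)$, the two identities give
\[
\phi^*\tilde\eta=d\phi\cdot\bar\phi
=m^{-1}\bigl(du\cdot\bar u-dm\,\bar m\bigr)\,\bar m^{-1}
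=\frac{1-\tau^2}{|m|^2}\ \sigma\,\tilde\eta\,\bar\sigma ,
\]
where $\sigma=|m|\,m^{-1}$ is a unit quaternion. Conjugation by $\sigma$ is
a rotation of $\operatorname{Im}\mathbb H$, so $\phi$ is a conformal qc
automorphism. We conclude that
\[
\eta=\frac{\tilde\eta}{2c_0|m|^2}
=\frac1{2c_0(1-\tau^2)}\ \bar\sigma\,(\phi^*\tilde\eta)\,\sigma ,
\]
which is the required form of $\eta$.
\end{proof}

\end{document}
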